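\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\AHA}{\mathcal{H}^{\mathsf{aff}}_q(n)}
\newcommand{\cyc}{\mathcal{H}_{q,Q_1,\dots,Q_\ell}(n)}
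\newcommand{\ba}{\mathbf{a}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bla}{{\boldsymbol{\lambda}}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\List}{\mathsf{L}}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\IC}{IC}

\begin{document}

\title[Signatures and unitary representations of Hecke algebras]{Hermitian representations of affine and cyclotomic Hecke algebras for arbitrary parameters:\\ signatures and the unitary dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the signature of the braid-invariant Hermitian form on every simple module of an affine or cyclotomic Hecke algebra of type $A$. On each weight space it is, up to an explicit power of $\sqrt{-1}$, the Khovanov--Lauda--Rouquier graded dimension evaluated at $\sqrt{-1}$. We then classify the unitary simple modules for all values of the parameters, and we describe their multipartitions in closed form for an arbitrary charge.
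\end{abstract}

\maketitle

\section*{Introduction}

Many linear representations of braid groups preserve a Hermitian form. The signature $p-p'$ of the form tells us in which group $U(p,p')$ the image lies, and in particular whether the representation is unitary. This paper concerns the representations of the extended affine braid group which factor through the affine Hecke algebra $\AHA$. They include all representations of the Hecke algebra of the symmetric group and of the cyclotomic Hecke algebras $\cyc$.

Bowman, Norton and Simental \cite{BNS} studied these algebras for $q=\exp(2\pi\ii/e)$ and $Q_m\in q^{\Z}$, where $\ii=\sqrt{-1}$. They proved that a simple module is then unitary exactly when it is \emph{calibrated}, that is, when the Jucys--Murphy elements $X_1,\dots,X_n$ are diagonalisable. For cylindric charges they also found the multipartitions labelling these modules. We remove the restrictions on the parameters and on the charge, and we determine the signature of every simple module, calibrated or not.

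We write
\[
q=\exp(2\pi\ii c),\qquad 0<c\le \tfrac12,\qquad \T=\R/\Z .
\]
For $\ba\in\T^n$, let $D_\ba$ be the simultaneous generalised eigenspace of a module $D$ on which each $X_r$ has eigenvalue $\exp(2\pi \ii a_r)$. We say that $D$ has \emph{real weights} if it is the sum of these spaces. All other values of $q$, and all other weights, either reduce to these or are elementary; see Remark~\ref{rem:other}.

\subsection*{First main result}
A simple module $D$ acquires a grading from the quiver Hecke algebra \cite{BK09a,Rou08}. We normalise it so that the graded dimensions $\dim_t(D_\ba)\in\Z[t,t^{-1}]$ are invariant under $t\mapsto t^{-1}$. Put
\[
N(\ba)=2\,\#\{j<k : a_k-a_j\in(0,c)\}+\#\{j<k: a_k-a_j=c\},
\]
where $(0,c)$ is regarded as an open arc of $\T$.

\begin{thmA}
Let $D$ be a simple $\AHA$-module with real weights. Then $D$ has a non-degenerate invariant Hermitian form, unique up to a real scalar, and the spaces $D_\ba$ are mutually orthogonal. There is a fourth root of unity $\zeta$ such that
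\[
\sig(D_\ba)=\zeta\;\ii^{\,N(\ba)}\;\dim_t(D_\ba)\big|_{t=\ii}\qquad\text{for all }\ba\in\T^n .
\]
\end{thmA}

The factor $\zeta$ does not depend on $\ba$, so the formula determines the signature of $D$ up to the overall sign of the form. The graded dimensions are the coefficients of a dual canonical basis \cite{BK09b,VV11}, and can be computed by the Kazhdan--Lusztig algorithm.

\subsection*{Second main result}
For general parameters, \cite[\S2.5]{BNS} gives a test for unitarity which has to be run over all the weights of a module. We solve this test. The answer depends only on whether the module is calibrated and on its central character, apart from the modules of dimension one.

\begin{thmB}
Let $0<c<\frac12$. A simple $\AHA$-module $D$ is unitary if and only if it has real weights and one of the following holds:
\begin{itemize}[leftmargin=*]
\item $D$ is calibrated, and any two distinct entries of a weight of $D$ are at distance at least $c$ in $\T$;
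\item $D$ is one-dimensional.
\end{itemize}
\end{thmB}

Sufficiency was observed in \cite[\S2.5]{BNS}; the new assertion is necessity. If $c=1/e$ and $Q_m\in q^\Z$, the distance condition is automatic and we recover \cite[Theorem A]{BNS}. Up to complex conjugation and a common rescaling of the $Q_m$, these are the only parameters on the unit circle with $q\ne\pm1$ for which its conclusion holds for all $n$ (Corollary~\ref{cor:sharp}).

\subsection*{Third main result}
Each charge $\bs\in\Z^\ell$ gives a labelling $\bla\mapsto D_\bs(\bla)$ of the simple $\cyc$-modules by certain $\ell$-partitions. Widely spaced charges give the usual Kleshchev labelling, up to conventions. Outside the cylindric case the set of all labels has no known closed description; see \cite{Jac17,LQT25}. The labels of calibrated modules do have one.

\begin{thmC}
Let $0<c<\frac12$, let $Q_m=\exp(2\pi\ii\kappa_m)$ with $\kappa_m\in\T$, and let $\bs$ be any charge. An $\ell$-partition $\bla$ labels a calibrated simple module if and only if:
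\begin{enumerate}[(C1),leftmargin=*]
\item for every $a\in\T$, the residues $a$ and $a+c$ alternate in the list $\List_a(\bla)$;
\item for every $m$, no node of $\bla$ of residue $\kappa_m$ has smaller position than $(1,1,m)$;
\item every coset of $\Z c$ in $\T$ contains an $a$ such that $\List_a(\bla)$ does not begin with an $(a+c)$-node.
\end{enumerate}
Such a module is unitary if and only if it is one-dimensional or any two distinct residues of $\bla$ are at distance at least $c$.
\end{thmC}

Here $\List_a(\bla)$ consists of the nodes of $\bla$ of residue $a$ or $a+c$, in an explicit order given in Section~\ref{sec:comb}. The proof also gives a formula for the label of a calibrated module in terms of any one of its weights (Proposition~\ref{prop:label}).

\medskip
\noindent{\bf Earlier work on signatures. }
For the Hecke algebra of the symmetric group, the study of unitary modules goes back to Wenzl \cite{Wen88}. They were classified by Stoica \cite{Sto09}, with a correction in \cite[Appendix A]{BNS}. Venkateswaran \cite{Ven20} computed the signatures for this algebra when $q$ is not a root of unity, and Kalia \cite{Kal15} computed signatures of Specht modules in higher levels. Recently Negami \cite{Neg26} gave a signature formula for the Katz--Long--Moody representations, some of which factor through Hecke algebras. We know of no earlier formula covering all simple modules at a root of unity, even for $\ell=1$.

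The principle that signatures are governed by Kazhdan--Lusztig theory and Hodge theory comes from Lie theory: see Yee \cite{Yee12}, Adams--van Leeuwen--Trapa--Vogan \cite{ALTV} and Schmid--Vilonen \cite{SV11}. Barbasch and Ciubotaru \cite{BC13} pursued it for Hecke algebras with real parameters and different star operations. Elias and Williamson \cite{EW14} proved Hodge--Riemann relations for Soergel bimodules. Our proof of Theorem A rests on the geometric realisation of quiver Hecke algebras by Varagnolo--Vasserot \cite{VV11} and Rouquier, and on the Hodge--Riemann relations of de Cataldo--Migliorini \cite{dCM05}. We connect these to the braid group by an explicit operator that turns the intersection form into the braid-invariant form.

\medskip
\noindent{\bf Structure of the paper. }
Section~\ref{sec:comb} fixes the combinatorial notation. Section~\ref{sec:forms} transfers Hermitian forms from the quiver Hecke algebra to the affine Hecke algebra. Theorems A, B and C are proved in Sections~\ref{sec:HR}, \ref{sec:unitary} and~\ref{sec:labels} respectively. We do not revisit the BGG resolutions of \cite{BNS}.

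\section{Combinatorics}\label{sec:comb}

\subsection{Words}
We call the elements of $\T^n$ \emph{words} and their entries \emph{letters}. The transposition $\tau_r=(r,r+1)\in\Sn$ acts on words by permuting places. We write $N=2N_0+N_1$, where
\[
N_0(\ba)=\#\{j<k: a_k-a_j\in(0,c)\},\qquad N_1(\ba)=\#\{j<k: a_k-a_j=c\}.
\]

For the rest of this section let $c<\frac12$, so that $c\neq -c$ in $\T$. Let $\|a\|\in[0,\frac12]$ be the distance from $a$ to $0$ in $\T$. Two letters $a,b$ are \emph{close} if $0<\|a-b\|<c$, and \emph{far} if $\|a-b\|>c$.

\begin{definition}
A word is \emph{calibrated} if both $a+c$ and $a-c$ occur between any two occurrences of a letter $a$. Equivalently, for every $a$ the letters $a$ and $a+c$ alternate. The transposition $\tau_r$ is \emph{admissible} for a calibrated word $\ba$ if $a_{r+1}\ne a_r\pm c$; then $\tau_r\ba$ is again calibrated. The \emph{class} $[\ba]$ is the set of words reached from $\ba$ by sequences of admissible transpositions.
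\end{definition}

\subsection{Charges and multipartitions}
Fix $\kappa_1,\dots,\kappa_\ell\in\T$. A \emph{charge} is a tuple $\bs\in\Z^\ell$ such that $\kappa_m-\kappa_{m'}=(s_m-s_{m'})c$ whenever $\kappa_m-\kappa_{m'}\in\Z c$. Charges always exist. We identify an $\ell$-partition $\bla=(\lambda^1,\dots,\lambda^\ell)$ with its set of nodes $\{(u,v,m):1\le v\le\lambda^m_u\}$. The \emph{residue} and the \emph{position} of a node are
\[
\res(u,v,m)=\kappa_m+(v-u)c\in\T,\qquad \pos(u,v,m)=s_m+v-u-\tfrac m\ell\in\R .
\]
An \emph{$a$-node} is a node of residue $a$. Ordering $a$-nodes by position gives the order $\rhd_\bs$ of \cite{BNS}. Two nodes have the same position exactly when they lie on the same diagonal of the same component. Hence a multipartition is determined by its multiset of positions.

\begin{definition}
Let $a\in\T$. Give each $a$-node $b$ the \emph{key} $\pos(b)$, and each $(a+c)$-node $b$ the key $\pos(b)-1$. The list $\List_a(\bla)$ consists of the $a$-nodes and $(a+c)$-nodes of $\bla$ in order of increasing key. Nodes $(u,v,m)$ with equal keys are listed by increasing $u+v$.
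\end{definition}

Nodes with equal keys lie on two adjacent diagonals of one component. They form a staircase, which every standard tableau fills in order of increasing $u+v$. Conversely, two nodes sharing an edge have equal keys in one of the lists.

\subsection{The crystal}
List the addable and removable $a$-nodes of $\bla$ by increasing position, writing $+$ for addable and $-$ for removable. Repeatedly cancel adjacent pairs $(-+)$. The multipartition $\tilde f_a\bla$ is obtained by adding the node of the rightmost surviving $+$, if there is one.

For $\theta\in\R$, let $n_a(\theta)$ be the number of $a$-nodes of $\bla$ with position at least $\theta$. Let $o_a(\theta)$ be the number of $m$ with $\kappa_m=a$ and $\pos(1,1,m)\ge\theta$.

\begin{lemma}\label{lem:count}
Among the $a$-nodes of position at least $\theta$, the number addable to $\bla$ minus the number removable from $\bla$ is
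\[
\Delta_a(\theta)=o_a(\theta)+n_{a+c}(\theta+1)+n_{a-c}(\theta-1)-2n_a(\theta).
\]
\end{lemma}

\begin{proof}
If a partition has $l_d$ nodes on the diagonal $v-u=d$, then the number of addable nodes minus the number of removable nodes on that diagonal is $\delta_{d,0}+l_{d+1}+l_{d-1}-2l_d$. Sum this over all diagonals of residue $a$ and position at least $\theta$.
\end{proof}

\section{Invariant Hermitian forms}\label{sec:forms}

\subsection{The affine Hecke algebra}
The $\C$-algebra $\AHA$ is generated by $T_1,\dots,T_{n-1}$, which satisfy the braid relations, and commuting invertible elements $X_1,\dots,X_n$, subject to
\[
(T_r-q)(T_r+1)=0,\qquad T_rX_rT_r=qX_{r+1},\qquad T_rX_j=X_jT_r\quad(j\ne r,r+1).
\]
The algebra $\cyc$ is its quotient by $\prod_m(X_1-Q_m)$. All modules are finite-dimensional. The centre of $\AHA$ consists of the symmetric Laurent polynomials in the $X_r$, so the weights of a simple module lie in one $\Sn$-orbit.

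A Hermitian form is \emph{invariant} if the braid generators $T_r$ and $q^{1-r}X_r$ are isometries. A module is \emph{unitary} if it has a positive-definite invariant form. By Schur's lemma, a non-zero invariant form on a simple module is non-degenerate and unique up to a real scalar.

\begin{remark}\label{rem:other}
Let $D$ be a simple module with a non-degenerate invariant form. The cases left out in the introduction are as follows.
\begin{enumerate}[leftmargin=*]
\item If $|q|\neq1$, then $T_r$ is also killed by $(T_r-\bar q^{-1})(T_r+1)$. Hence $T_r=-1$ and $\dim D=1$. From now on let $|q|=1$.
\item The form pairs the generalised eigenspace of $(X_r)$ for $(z_r)$ with that for $(\bar z_r^{-1})$, and with no other. So the spaces $D_\ba$ are orthogonal if the weights are real, and the signature is zero if they are not.
\item Complex conjugation of modules exchanges $q$ and $\bar q$ and preserves signatures.
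\item If $q=1$, a simple module with real weights is induced from a unitary representation of a subgroup of finite index in $\Z^n\rtimes\Sn$, so it is unitary.
\item If $q=-1$, which is allowed in Theorem A, then $T_r+1$ is nilpotent. So $D$ is unitary exactly when $\dim D=1$.
\end{enumerate}
\end{remark}

\subsection{The quiver Hecke algebra}
Fix an $\Sn$-orbit $\nu\subset\T^n$. Put
\[
P=\bigoplus_{\ba\in\nu}\C[y_1,\dots,y_n]e_\ba,\qquad \widehat P=\bigoplus_{\ba\in\nu}\C[[y_1,\dots,y_n]]e_\ba,
\]
where the $e_\ba$ are orthogonal idempotents. The group $\Sn$ permutes both the $y_r$ and the $e_\ba$. Define operators $\sigma_r$ on $P$ and $\widehat P$ by
\begin{equation}\label{eq:sigma}
e_\ba\sigma_r=\begin{cases}
e_\ba\,(y_{r+1}-y_r)^{-1}(1-\tau_r)&\text{if }a_{r+1}=a_r,\\
e_\ba\,(y_r-y_{r+1})\,\tau_r&\text{if }a_{r+1}=a_r+c,\\
e_\ba\,\tau_r&\text{otherwise.}
\end{cases}
\end{equation}
Note that $\sigma_r$ commutes with every $\tau_r$-invariant element of $\widehat P$.

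The algebra $R_\nu$ generated by $P$ and the $\sigma_r$ is the quiver Hecke algebra of the quiver with arrows $a+c\to a$, in its faithful polynomial representation \cite{KL09,Rou08,VV11}. It is graded with $\deg y_r=2$. The degree of $e_\ba\sigma_r$ is $-2$ if $a_r=a_{r+1}$, and otherwise it is the number of arrows between $a_r$ and $a_{r+1}$.

We need the isomorphism of \cite{BK09a,Rou08} in a form adapted to complex conjugation. Let $A(x)=\sin\pi(x-c)/\sin\pi x$, a function of period $1$. For $\delta\in\T$ define real power series in $z$ by
\[
g_\delta(z)=\begin{cases}-zA(z)&\delta=0,\\ -A(c+z)/z&\delta=c,\\ A(\delta+z)&\text{otherwise,}\end{cases}
\qquad
h_\delta(z)=\begin{cases}\cos\pi c&\delta=0,\\ \sin(\pi c)\cot\pi(\delta+z)&\text{otherwise.}\end{cases}
\]
We have $g_0(0)=\sin(\pi c)/\pi$ and $g_c(0)=-\pi/\sin(\pi c)$. Thus $g_\delta(0)\neq0$ for all $\delta$, and
\begin{equation}\label{eq:gsign}
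g_\delta(0)<0\iff \delta\in(0,c].
\end{equation}
For $j\ne k$ put $g_{jk}=\sum_\ba g_{a_k-a_j}(y_k-y_j)e_\ba$, and define $h_{jk}$ in the same way. Each $g_{jk}$ is a unit of $\widehat P$, and $w(g_{jk})=g_{w(j)w(k)}$ for $w\in\Sn$.

\begin{lemma}\label{lem:BKR}
The formulas
\begin{equation}\label{eq:BKR}
X_r=\sum_\ba e^{2\pi\ii(a_r+y_r)}e_\ba,\qquad T_r=e^{\pi\ii c}(B_r+\ii\sin\pi c),\qquad B_r=h_{r,r+1}+g_{r,r+1}\sigma_r
\end{equation}
give an equivalence from $R_\nu$-modules with nilpotent $y_r$ to $\AHA$-modules with weights in $\nu$. Under it, $M_\ba=e_\ba M$.
\end{lemma}

\begin{proof}
The algebra $\AHA$ acts faithfully on $\C[X_1^{\pm1},\dots,X_n^{\pm1}]$ by
\[
T_r=\frac{(q-1)X_{r+1}}{X_{r+1}-X_r}+\frac{X_{r+1}-qX_r}{X_{r+1}-X_r}\,\tau_r .
\]
Complete at the maximal ideal of the centre defined by $\nu$. The algebra and the module are finite over the centre, so the action stays faithful. The first formula in \eqref{eq:BKR} identifies the completed module with $\widehat P$. Writing $X_{r+1}/X_r=e^{2\pi\ii x}$, we get
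\[
e^{-\pi\ii c}T_r-\ii\sin\pi c=\sin(\pi c)\cot(\pi x)+A(x)\tau_r=\cos\pi c-A(x)(1-\tau_r).
\]
On the component $e_\ba$ we have $x=(a_{r+1}-a_r)+(y_{r+1}-y_r)$, so this operator is $B_r$. Since $g_{r,r+1}$ is a unit, the completed Hecke algebra is the algebra of operators generated by $\widehat P$ and the $\sigma_r$. That algebra is also the completion of $R_\nu$ at the graded maximal ideal of its centre $P^{\Sn}$. The equivalence follows.
\end{proof}

A simple $R_\nu$-module with nilpotent $y_r$ is killed by the central elements of positive degree. It is therefore a simple module for a finite-dimensional graded algebra, and so has a grading, unique up to shift. This is the grading in Theorem A. Simple modules are determined by the dimensions of their weight spaces, so $\dim_t(D_\ba)$ does not depend on which version of the equivalence is used.

\subsection{Transferring the form}

\begin{proposition}\label{prop:transfer}
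Let $M$ be an $R_\nu$-module with nilpotent $y_r$. Let $(\,,)$ be a non-degenerate Hermitian form on $M$ for which all $e_\ba$, $y_r$ and $\sigma_r$ are self-adjoint. Put
\[
\Gamma=\prod_{j<k}g_{jk}^{-1},\qquad \langle v,w\rangle=(\Gamma v,w).
\]
Then $\langle\,,\rangle$ is a non-degenerate invariant Hermitian form on the $\AHA$-module $M$. Its signature on $M_\ba$ is $(-1)^{N_0(\ba)+N_1(\ba)}$ times that of $(\,,)$.
\end{proposition}

\begin{proof}
Every element of $\widehat P$ with real coefficients is self-adjoint for $(\,,)$. So $\langle\,,\rangle$ is Hermitian and non-degenerate, and the $X_r$ are isometries for it.

The transposition $\tau_r$ permutes the pairs $j<k$ other than $(r,r+1)$. Hence $\Gamma g_{r,r+1}$ is $\tau_r$-invariant and commutes with $\sigma_r$. Therefore
\[
\Gamma B_r=\Gamma h_{r,r+1}+(\Gamma g_{r,r+1})\sigma_r
\]
is self-adjoint for $(\,,)$, which means that $B_r$ is self-adjoint for $\langle\,,\rangle$. The quadratic relation for $T_r$ says $B_r^2=\cos^2\pi c$. So the inverse of $B_r+\ii\sin\pi c$ is its adjoint $B_r-\ii\sin\pi c$, and $T_r$ is an isometry.

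By \eqref{eq:gsign}, the constant term of $\Gamma e_\ba$ has sign $\epsilon=(-1)^{N_0(\ba)+N_1(\ba)}$. So $\Gamma e_\ba=\epsilon f^2e_\ba$ for an invertible real power series $f$, and $\langle v,w\rangle=\epsilon(fv,fw)$ on $M_\ba$.
\end{proof}

\section{Hodge--Riemann relations and signatures}\label{sec:HR}

Cohomology is taken with complex coefficients, and complex manifolds have their standard orientations.

\subsection{Intersection forms on fibres}
Let $f:X\to S$ be a projective morphism of quasi-projective varieties, with $X$ smooth of pure dimension $d$. Let $x\in S$ and $F=f^{-1}(x)$. Cohomology with supports in $F$ carries the sesquilinear form $(v,w)=\int_X v\cup\bar w$. Since $H^{d+k}(F)$ is dual to $H_F^{d-k}(X)$, this form descends to a non-degenerate form on
\[
W=\bigoplus_kW^k,\qquad W^k=\operatorname{im}\big(H^{d+k}_F(X)\to H^{d+k}(F)\big),
\]
which pairs $W^k$ with $W^{-k}$.

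Let $\iota$ be the inclusion of $x$ in $S$. The map defining $W$ is induced by $\iota^!\to\iota^*$, applied to the semisimple complex $f_*\C_X[d]$. For a simple perverse sheaf other than the skyscraper at $x$, the cohomology of $\iota^!$ lies in positive degrees and that of $\iota^*$ in negative degrees. Hence $W$ is the multiplicity space of the skyscraper at $x$ in $f_*\C_X[d]$.

\begin{theorem}[de Cataldo--Migliorini]\label{thm:dCM}
Let $\eta$ be the first Chern class of an $f$-ample line bundle. The natural Hodge structure on $W^k$ is pure of weight $d+k$, and for $k\ge0$:
\begin{enumerate}[leftmargin=*]
\item $\eta^k:W^{-k}\to W^k$ is an isomorphism;
\item if $0\neq v\in W^{-k}$ has Hodge type $(p,p)$, so that $2p=d-k$, and $\eta^{k+1}v=0$, then $(-1)^p(\eta^kv,v)>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $X$ and $S$ projective and $\eta$ ample, this is contained in \cite[\S2.1]{dCM05}. The Relative Hard Lefschetz Theorem gives (1). The Refined Intersection Form Theorem identifies $W^k$ with the space denoted there by $H^{BM}_{d-k,k}(F)$. The Generalized Grauert Contractibility Criterion then gives purity and the definiteness in (2), with a sign depending only on $d$ and $k$.

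In general we may assume $X$ connected. Embed it in $S\times\PP^M$ using a multiple of $\eta$, take its closure in $\bar S\times\PP^M$ for a projective closure $\bar S$, and resolve singularities by blowing up outside $X$. The resulting variety has an ample class which is a positive multiple of $\eta$, plus a class pulled back from $\bar S$, plus a divisor supported outside $X$. The last two act by zero on $W$, so the projective case applies.

The sign can be read from one example. Let $X$ be the product of $\PP^k$ with the total space of $\mathcal O_{\PP^p}(-1)^{\oplus p}$, mapped to $(\C^{p+1})^p$, and let $x=0$. Then $F=\PP^k\times\PP^p$. If $v=[F]$ and $\eta$ is the sum of the two hyperplane classes, then $\eta^{k+1}v=0$ in $W$ and $(\eta^kv,v)=(-1)^p$.
\end{proof}

\subsection{Quiver flag varieties}
Let $V=\bigoplus_{a\in\T}V_a$, where $\dim V_a$ is the multiplicity of $a$ in any word of $\nu$. Put
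\[
E=\bigoplus_a\Hom(V_{a+c},V_a),\qquad G=\prod_a\mathrm{GL}(V_a),\qquad d_0=\sum_a\binom{\dim V_a}2 .
\]
For $\ba\in\nu$, let $\mathcal F_\ba$ be the variety of graded complete flags $V^\bullet$ in which $L_r=V^r/V^{r-1}$ has degree $a_r$. It is the product of the flag varieties of the $V_a$. Let
\[
Y_\ba=\{(x,V^\bullet)\in E\times\mathcal F_\ba: xV^r\subseteq V^{r-1}\text{ for all }r\},\qquad Y=\bigsqcup_{\ba\in\nu}Y_\ba,
\]
with projection $\pi:Y\to E$. The variety $Y_\ba$ is a vector bundle of rank $N_1(\ba)$ over $\mathcal F_\ba$, so
\begin{equation}\label{eq:dim}
\dim Y_\ba=d_0+N_1(\ba).
\end{equation}
We identify $H^*_G(Y)$ with $P$ by $y_r=c_1(L_r)$. The class $\eta=\sum_r r\,y_r$ is ample on each $\mathcal F_\ba$, because its coefficients increase along the flag.

Let $Z_r\subset Y\times_EY$ be the closure of the set where the two flags differ exactly in the $r$th step. Let $p_1,p_2:Z_r\to Y$ be the projections. Exchanging the factors preserves $Z_r$. Since signs matter here, we check that
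\begin{equation}\label{eq:pushpull}
p_{1*}p_2^*=\sigma_r\quad\text{on }H_G^*(Y).
\end{equation}
If $a_r=a_{r+1}$, forgetting $V^r$ makes $Y_\ba$ a $\PP^1$-bundle, and $p_1^{-1}(Y_\ba)$ is its fibre square. The relative tangent bundle has class $y_{r+1}-y_r$, which gives the first line of \eqref{eq:sigma}. If $a_{r+1}=a_r+c$, then $p_1$ identifies $p_1^{-1}(Y_\ba)$ with the smooth divisor on which $x:L_{r+1}\to L_r$ vanishes. Its class is $y_r-y_{r+1}$, which gives the second line. Otherwise $p_1$ is an isomorphism over $Y_\ba$, which gives the third. This description also shows that $Z_r$ is smooth.

Put $\cL=\bigoplus_\ba\pi_*\C_{Y_\ba}[\dim Y_\ba]$.

\begin{theorem}[{\cite[Lemma 1.8 and Theorem 3.6]{VV11}}]\label{thm:VV}
The algebra $\Ext^*_G(\cL,\cL)$ is the convolution algebra $H^G_*(Y\times_EY)$. It acts faithfully on $H_G^*(Y)$ and is generated by $H^*_G(Y)$ and the classes $[Z_r]$. By \eqref{eq:pushpull} this identifies it with $R_\nu$, and the identification preserves the gradings.
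\end{theorem}

The image of $\pi$ consists of nilpotent representations. These form finitely many $G$-orbits $O$, with connected stabilisers. So the decomposition theorem gives $\cL\cong\bigoplus_OW_O\otimes\IC(O)$ for graded vector spaces $W_O$. By the general theory of such Ext algebras \cite[\S8.6]{CG}, the non-zero $W_O$ are all the simple graded $R_\nu$-modules, up to shift.

\begin{theorem}\label{thm:HR}
Let $D=W_O\ne0$, and put $d(\ba)=d_0+N_1(\ba)-\dim O$. There is a non-degenerate Hermitian form $(\,,)$ on $D$ such that:
\begin{enumerate}[leftmargin=*]
\item all $e_\ba$, $y_r$ and $\sigma_r$ are self-adjoint, and the degree $k$ part $D_\ba^k$ pairs with $D_\ba^{-k}$;
\item $D^k_\ba=0$ unless $k\equiv d(\ba)\pmod 2$;
\item for $k\ge0$, the map $\eta^k:D_\ba^{-k}\to D^k_\ba$ is an isomorphism, and $(-1)^{(d(\ba)-k)/2}(\eta^kv,v)>0$ for all $0\ne v\in D_\ba^{-k}$ with $\eta^{k+1}v=0$.
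\end{enumerate}
\end{theorem}

\begin{proof}
Choose $x\in O$ and an affine subspace of $E$ through $x$ complementary to $T_xO$. Let $S$ be a Zariski neighbourhood of $x$ in it, small enough that $S\cap O=\{x\}$ and the action map $G\times S\to E$ is smooth. Then the inverse images $Y_S$ and $Z_{r,S}$ of $S$ in $Y$ and $Z_r$ are smooth. By \eqref{eq:dim}, $Y_S\cap Y_\ba$ has pure dimension $d(\ba)$. Moreover $\IC(O')|_S[-\dim O]=\IC(O'\cap S)$ for every orbit $O'$, and this has the skyscraper at $x$ as a summand only when $O'=O$.

It follows that $D_\ba$ is the graded space $W$ attached to the map $Y_S\cap Y_\ba\to S$ and the point $x$. With $F=\pi^{-1}(x)$, this realises $D$ as a quotient of $H^*_F(Y_S)=H_*(F)$, on which $R_\nu$ acts by convolution \cite[\S\S8.5--8.6]{CG}. Thus $e_\ba$ is a projection, $y_r$ is cup product with $c_1(L_r)$, and $\sigma_r$ is $p_{1*}p_2^*$ for the correspondence $Z_{r,S}$.

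These operators are morphisms of Hodge structures up to Tate twist. So for each $j$, the sum of the Hodge components of $D$ of types $(p,p')$ with $p-p'=j$ is a submodule. As $D$ is simple, only one $j$ occurs. Complex conjugation changes $j$ to $-j$, so $j=0$. Hence all classes have type $(p,p)$ and even cohomological degree. This proves (2), and shows that the intersection form $(\,,)$ is Hermitian. Theorem~\ref{thm:dCM} now gives (3).

The operators $e_\ba$ and $y_r$ are clearly self-adjoint. By the projection formula,
\[
(\sigma_rv,w)=\int_{Z_{r,S}}p_2^*v\cup p_1^*\bar w,\qquad (v,\sigma_rw)=\int_{Z_{r,S}}p_1^*v\cup p_2^*\bar w .
\]
These are equal, because exchanging the factors is an automorphism of $Z_{r,S}$ that swaps $p_1$ and $p_2$.
\end{proof}

\subsection{The signature formula}

\begin{proof}[Proof of Theorem A]
By Lemma~\ref{lem:BKR} we may take $D=W_O$. By Theorem~\ref{thm:HR}(3), its grading has the required symmetry. Proposition~\ref{prop:transfer} turns $(\,,)$ into an invariant form $\langle\,,\rangle$. Uniqueness and orthogonality were noted in Section~\ref{sec:forms}.

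Fix $\ba$, and write $d=d(\ba)$ and $\chi=\dim_t(D_\ba)|_{t=\ii}$. We claim that $(\,,)$ has signature $\ii^{-d}\chi$ on $D_\ba$. For $k>0$ the space $D^k_\ba\oplus D^{-k}_\ba$ is hyperbolic, so only $D_\ba^0$ contributes. If $d$ is odd, then $D_\ba^0=0$, and $\chi=0$ because $\ii^k+\ii^{-k}=0$ for odd $k$.

If $d$ is even, let $\Pi_j$ be the kernel of $\eta^{2j+1}$ on $D_\ba^{-2j}$. We have the orthogonal Lefschetz decomposition $D^0_\ba=\bigoplus_{j\ge0}\eta^j\Pi_j$. The form is definite of sign $(-1)^{d/2-j}$ on $\eta^j\Pi_j$, so the signature is $(-1)^{d/2}\sum_j(-1)^j\dim \Pi_j$. On the other hand
\[
\dim_t(D_\ba)=\sum_{j\ge0}(t^{-2j}+t^{2-2j}+\dots+t^{2j})\dim\Pi_j ,
\]
so $\chi=\sum_j(-1)^j\dim\Pi_j$. This proves the claim.

By Proposition~\ref{prop:transfer}, the signature of $\langle\,,\rangle$ on $D_\ba$ is
\[
\ii^{\,2N_0(\ba)+2N_1(\ba)}\;\ii^{\,\dim O-d_0-N_1(\ba)}\,\chi=\ii^{\,\dim O-d_0}\;\ii^{\,N(\ba)}\chi .
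\]
So the theorem holds with $\zeta=\ii^{\,\dim O-d_0}$, or with $-\zeta$ if the form is rescaled by a negative number.
\end{proof}

\begin{example}
Let $c=\frac13$ and consider the reduced Burau representation for $n=5$. Writing $j$ for the letter $jc$, its graded character is
\[
02120+(t+t^{-1})\,01220+01202 .
\]
The middle term vanishes at $t=\ii$, and $N=4$ on both other words. So the image lies in $U(3,1)$. This agrees with the classical Gram matrix, whose eigenvalues are $1+2\cos(k\pi/5)$ for $1\le k\le4$.
\end{example}

\begin{remark}
Let $q$ be any primitive $e$th root of unity and let $Q_m\in q^\Z$. Write $[D]=\sum_\bmu m_\bmu(t)[S(\bmu)]$ in terms of graded Specht modules. The $m_\bmu(t)$ are entries of the inverse of the graded decomposition matrix, which is computed by the canonical basis \cite{BK09b}. Specht modules have homogeneous bases indexed by standard tableaux \cite{BKW11}. So Theorem A becomes
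\[
\sig(D)=\zeta\sum_\bmu m_\bmu(\ii)\sum_{\mathsf T\in\mathrm{Std}(\bmu)}\ii^{\,\deg(\mathsf T)+N(\res\mathsf T)} .
\]
Only the statistic $N$ depends on the choice of primitive root.
\end{remark}

\section{Unitary representations}\label{sec:unitary}

From now on $c<\frac12$.

\subsection{Calibrated representations}
Commuting unitary operators are simultaneously diagonalisable, so a unitary module is calibrated and has real weights. We use the known classification of calibrated modules.

\begin{theorem}[{\cite{Ram03,KR10}; see \cite[\S2.5]{BNS}}]\label{thm:ram}
The simple calibrated $\AHA$-modules with real weights are in bijection with the classes of calibrated words. The weights of the module $M_{[\ba]}$ are the words in $[\ba]$, each with multiplicity one.
\end{theorem}

The next lemma is the test of \cite[\S2.5]{BNS}. It also follows at once from Theorem A.

\begin{lemma}\label{lem:test}
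The module $M_{[\ba]}$ is unitary if and only if no word in $[\ba]$ has two adjacent letters that are close.
\end{lemma}

\begin{proof}
Every weight space has graded dimension $1$. So the form is definite exactly when $\ii^N$ is constant on $[\ba]$. An admissible transposition changes $N$ by $\pm2$ if the two letters are close, and otherwise preserves it.
\end{proof}

\subsection{Which calibrated representations are unitary?}
Call a class \emph{unitary} if it satisfies the condition of Lemma~\ref{lem:test}. In a word of a unitary class, two adjacent letters either differ by $\pm c$, or are far and may be swapped. Reversing all words, or negating all letters, takes unitary classes to unitary classes.

A \emph{run} is a sequence of consecutive letters $b_0,b_1,\dots,b_m$ with $b_j=b_0+jc$.

\begin{lemma}\label{lem:run}
In a word of a unitary class, suppose that a run $b_0,\dots,b_m$ is immediately followed by a letter $x\ne b_m+c$. Then $x$ is far from $b_1,\dots,b_m$. Moreover, either $x$ is far from $b_0$ or $x=b_0-c$.
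\end{lemma}

\begin{proof}
Suppose that $x$ is not far from some $b_j$, and take $j$ maximal. Move $x$ to the left until it directly follows $b_j$. The class is unitary, so $x=b_j\pm c$. If $x=b_j+c$, then $j<m$ and $x=b_{j+1}$, contradicting the maximality of $j$. So $x=b_j-c$. If $j\ge1$, the new word has consecutive letters $b_{j-1},b_j,b_{j-1}$ and is not calibrated. Hence $j=0$.
\end{proof}

\begin{proof}[Proof of Theorem B]
If a calibrated word has no two close letters, its class is unitary. On a one-dimensional module with real weights, all the generators act by scalars of modulus one. This proves sufficiency.

For necessity, take a unitary class whose words contain two close letters. We show that it consists of one word. Choose a word $\ba$ in the class and $j<k$, with $a_j$ and $a_k$ close, so that $k-j$ is as small as possible.

\smallskip
\noindent\emph{Step 1: up to negation, $a_j,\dots,a_k$ is a run.}
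We have $k\ge j+2$. Also $a_{j+1}=a_j\pm c$, since otherwise we could swap these two letters and decrease $k-j$. After negating all letters if necessary, $a_{j+1}=a_j+c$. Let $a_j,\dots,a_{j+m}$ be the longest run starting at place $j$ with $j+m\le k$.

Suppose that $j+m<k$, and put $x=a_{j+m+1}$. By Lemma~\ref{lem:run}, either $x$ is far from every letter of the run or $x=a_j-c$. In both cases $x$ is not close to $a_j$, so $j+m+1<k$. In the first case we can move $x$ to the left of $a_j$, which decreases $k-j$. In the second case both $a_j+c$ and $a_j-c$ occur strictly between places $j$ and $k$. One of them is close to $a_k$, because $0<\|a_k-a_j\|<c$. Both cases contradict minimality, so $j+m=k$.

\smallskip
\noindent\emph{Step 2: the run fills the word.}
Since $a_k-a_j=mc$, we have $\|mc\|<c$, and so $(m+1)c>1$. Hence the closed arcs of radius $c$ centred at $a_{j+1},\dots,a_k$ cover $\T$, and no letter is far from all of $a_{j+1},\dots,a_k$. By Lemma~\ref{lem:run}, the next letter, if there is one, is $a_k+c$. Repeating this, the run extends to the end of the word. Reversing and negating takes runs to runs, so it also extends to the beginning.

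Thus $\ba=(a_1,a_1+c,\dots,a_1+(n-1)c)$. This word has no admissible transposition, so $\dim M_{[\ba]}=1$.
\end{proof}

\begin{corollary}\label{cor:sharp}
Let $|Q_1|=\dots=|Q_\ell|=1$. The following are equivalent:
\begin{enumerate}[leftmargin=*]
\item for every $n$, every calibrated simple $\cyc$-module is unitary;
\item $c=1/e$ for an integer $e$, and $Q_m/Q_1\in q^\Z$ for all $m$.
\end{enumerate}
\end{corollary}

\begin{proof}
Write $Q_m=\exp(2\pi\ii\kappa_m)$ and $\kappa=\kappa_1$. Under (2), all letters of all weights lie in $\kappa+\frac1e\Z$. No two of them are close, so (1) holds.

Suppose that $1/c\notin\Z$, and choose $k\ge2$ with $kc<1<(k+1)c$. Consider the word
\[
(\kappa,\ \kappa+c,\ \dots,\ \kappa+(k-1)c,\ \kappa-c).
\]
Its letters are distinct, so it is calibrated. Every word in its class begins with $\kappa$, so it defines a module for the cyclotomic algebra. Its last two letters are close, so this module is not unitary.

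Suppose that $c=1/e$ and $\kappa_m\notin\kappa+\Z c$. Choose $0\le k<e$ with $\kappa+kc$ close to $\kappa_m$. The same argument applies to $(\kappa,\kappa+c,\dots,\kappa+kc,\kappa_m)$, since every word in its class begins with $\kappa$ or $\kappa_m$.
\end{proof}

\section{Calibrated representations of cyclotomic Hecke algebras for an arbitrary charge}\label{sec:labels}

\subsection{Labelling the simple modules}
Let $Q_m=\exp(2\pi\ii\kappa_m)$ with $\kappa_m\in\T$, and fix a charge $\bs$. A parameter $Q_m$ off the unit circle can be deleted without changing the unitary modules, so this is no restriction for their classification.

The \emph{$a$-restriction} of a module is the generalised $\exp(2\pi\ii a)$-eigenspace of $X_n$, viewed as a module in rank $n-1$. The simple modules of the cyclotomic algebras of all ranks form a highest weight crystal \cite{Gro99,LV11}. The multipartitions obtained from $\varnothing$ by the operators $\tilde f_a$ form the same crystal \cite{FLOTW}. The isomorphism between the two is the labelling $\bla\mapsto D_\bs(\bla)$. It has the following defining property: the $a$-restriction of $D_\bs(\bla)$ is non-zero exactly when $\bla=\tilde f_a\bmu$ for some label $\bmu$, and then its socle is $D_\bs(\bmu)$.

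\begin{proposition}\label{prop:label}
Let $\ba$ be a calibrated word such that $M_{[\ba]}$ is an $\cyc$-module. Define $p_1,\dots,p_n$ successively by $p_k=\max\cS_k$, where
\[
\cS_k=\{\pos(1,1,m):\kappa_m=a_k\}\cup\{p_j+\epsilon:\ j<k,\ \epsilon=\pm1,\ a_k=a_j+\epsilon c\}.
\]
These sets are non-empty. The label of $M_{[\ba]}$ is obtained from $\varnothing$ by adding nodes $b_1,\dots,b_n$ in turn, with $\res(b_k)=a_k$ and $\pos(b_k)=p_k$.
\end{proposition}

\begin{proof}
Equal letters never cross under admissible transpositions. So the words in $[\ba]$ that end in $a_n$ are the words in $[a_1,\dots,a_{n-1}]$ followed by $a_n$. Hence the $a_n$-restriction of $M_{[\ba]}$ is $M_{[a_1,\dots,a_{n-1}]}$, and the label of $M_{[\ba]}$ is $\tilde f_{a_n}\cdots\tilde f_{a_1}\varnothing$. Let $b_k$ be the node added at step $k$.

Assume that $\pos(b_j)=p_j$ for $j<k$. Put $\bmu=\{b_1,\dots,b_{k-1}\}$ and $a=a_k$. An addable $a$-node of $\bmu$ is either some $(1,1,m)$, or lies directly to the right of or below a node of $\bmu$. So its position belongs to $\cS_k$. In particular $\cS_k\ne\emptyset$, and no addable $a$-node has position greater than $p_k$.

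We apply Lemma~\ref{lem:count} to $\bmu$, and claim that
\begin{equation}\label{eq:pos}
\Delta_a(\theta)\ge1\qquad\text{for all }\theta\le p_k .
\end{equation}
Put $\Sigma=o_a(\theta)+n_{a+c}(\theta+1)+n_{a-c}(\theta-1)$. Let $b_{j_1},\dots,b_{j_l}$ be the $a$-nodes of $\bmu$ of position at least $\theta$, where $l\geq0$ and $j_1<\dots<j_l$. Put $j_{l+1}=k$. We must show that $\Sigma\ge 2l+1$.

For $1\le r\le l$, both $a+c$ and $a-c$ occur between places $j_r$ and $j_{r+1}$. By the definition of the $p_j$, the corresponding nodes have positions at least $\theta+1$ and $\theta-1$ respectively. These nodes contribute $2l$ to $\Sigma$. Next, $p_{j_1}$ lies in $\cS_{j_1}$ and is at least $\theta$. It arises either from some $(1,1,m)$ or from a node $b_j$ with $j<j_1$, and in both cases we get one further contribution to $\Sigma$. This proves \eqref{eq:pos}.

Taking $\theta=p_k$ shows that there is an addable $a$-node of position $p_k$. It gives the rightmost $+$. Suppose this $+$ were cancelled against a $-$ of position $\theta$. Then the signs with positions in $[\theta,p_k]$ would sum to zero, so $\Delta_a(\theta)\le0$, contradicting \eqref{eq:pos}. Hence this $+$ survives, and $\pos(b_k)=p_k$.
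\end{proof}

\subsection{The closed form}

\begin{proof}[Proof of Theorem C]
Suppose that $\bla$ labels $M_{[\ba]}$, and let $b_1,\dots,b_n$ be as in Proposition~\ref{prop:label}. Condition (C2) is immediate from the definition of $p_k$.

The letters $a$ and $a+c$ alternate in $\ba$. By the definition of the $p_k$, the keys of the corresponding nodes weakly increase along the word. Nodes with equal keys are added in order of increasing $u+v$. So $\List_a(\bla)$ lists its nodes in the order in which they were added, and (C1) follows. For (C3), take $a$ to be the first letter of $\ba$ in the given coset. If there is none, all the lists for that coset are empty.

\smallskip
Conversely, suppose that $\bla$ satisfies (C1)--(C3). Let $I$ be its set of residues. Whenever $a$ and $a+c$ both lie in $I$, draw an arrow from the residue that begins $\List_a(\bla)$ to the other one. Any cycle of the underlying graph is a full coset of $\Z c$. By (C3), its arrows do not all have the form $a+c\to a$. They do not all have the form $a\to a+c$ either, since along such an arrow the least position of a node of the given residue increases by at least $1$. So there is no oriented cycle, and we can choose an injective map $\phi:I\to(0,1)$ that increases along arrows.

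The $a$-nodes occur in the same order in $\List_a(\bla)$ and in $\List_{a-c}(\bla)$. Give the $r$th of them the value $r+\phi(a)$. Let $b_1,\dots,b_n$ be the nodes of $\bla$ in order of increasing value, and put $a_k=\res(b_k)$. By (C1), this order restricts to the given order on each list $\List_a(\bla)$. Two things follow.
\begin{itemize}[leftmargin=*]
\item The word $\ba$ is calibrated.
\item The nodes $b_1,\dots,b_n$ form a standard tableau, because nodes that share an edge have equal keys in one of the lists.
\end{itemize}
An admissible transposition swaps two nodes that do not share an edge, so it keeps the tableau standard. Therefore every word in $[\ba]$ begins with some $\kappa_m$, and $M_{[\ba]}$ is an $\cyc$-module.

We show by induction on $k$ that $\pos(b_k)=p_k$. Since the tableau is standard, $\pos(b_k)\in\cS_k$. Since (C2) holds and keys weakly increase along each list, $\pos(b_k)$ is at least every element of $\cS_k$. This completes the induction. By Proposition~\ref{prop:label}, the label of $M_{[\ba]}$ has the same multiset of positions as $\bla$, so it equals $\bla$.

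\smallskip
The letters of a weight of $D_\bs(\bla)$ are the residues of $\bla$. So the last assertion follows from Theorem B.
\end{proof}

The one-dimensional modules have weights $(\kappa_m,\kappa_m+\epsilon c,\dots,\kappa_m+(n-1)\epsilon c)$ with $\epsilon=\pm1$. There are at most $2\ell$ of them, and Proposition~\ref{prop:label} gives their labels.

\begin{example}
Let $q$ be a primitive seventh root of unity and let $(\kappa_1,\kappa_2,\kappa_3)=(0,2c,4c)$. Consider the calibrated word $\ba=(0,2c,4c,c,3c)$. For the cylindric charge $(0,2,4)$, the label of $M_{[\ba]}$ is $((2),(2),(1))$. For the charge $(14,2,11)$ it is $((2),(1),(1^2))$. The module is unitary for $c=\frac17$. It is not unitary for $c=\frac27$ or $c=\frac37$, since in both cases $\|3c\|<c$.
\end{example}

\end{document}
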